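\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\upshape(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\JW}{\prescript{J}{}{W}}
\newcommand{\Jb}{\prescript{J}{}{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Non-unimodality of lower Bruhat intervals]{Non-unimodality of lower Bruhat intervals and a converse to the Bj\"orner--Ekedahl theorem}
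\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E16 (Primary), 14M15, 20F55, 05A20, 60C05 (Secondary)}

\begin{abstract}
Bj\"orner and Ekedahl proved that the even Betti numbers $b_i$ of an $n$-dimensional Schubert variety in a Kac--Moody flag variety satisfy $b_i\le b_j$ whenever $i\le j\le n-i$.
We prove an asymptotic converse.
Given finitely many $t\in(0,1)$, every strict ordering of the numbers $b_{\lfloor tn\rfloor}$ that is compatible with these inequalities occurs, for all large $n$.
We also show that unimodality fails in \emph{full} flag varieties, that is, for non-parabolic lower Bruhat intervals $[e,w]$.
These intervals can have arbitrarily many peaks and exponentially deep valleys.
In fact, every $t\in(\frac12,1)$ has a neighborhood such that each continuous probability density supported there is a uniform limit of their rescaled length-counting sequences.
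For partial flag varieties the neighborhood can be replaced by all of $[\frac12,1]$.
All our Coxeter groups are simply laced, and their rank is not bounded.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $(W,S)$ be the Weyl group of a complex Kac--Moody group, with length function $\ell$ and Bruhat order $\le$.
For $J\subseteq S$, let $\JW$ be the set of shortest representatives of the cosets in $W_J\backslash W$.
Each $w\in\JW$ indexes a projective Schubert variety $X_w$ of dimension $\ell(w)$ in the corresponding flag variety~\cite{Ku}.
The cells of $X_w$ are indexed by the \emph{lower Bruhat interval} $\{x\in\JW\mid x\le w\}$, so its Betti number in degree $2i$ is
\[
\Jb^w_i:=\operatorname{Card}\{x\in\JW\mid x\le w,\ \ell(x)=i\}.
\]
For $J=\emptyset$, the case of the full flag variety, we write $[e,w]$ for the interval and $b_i^w$ for these numbers.
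The basic result about them is the following.

\begin{theorem}[Bj\"orner--Ekedahl {\cite[Theorem A]{BE}}]\label{thm-BE}
If $0\le i\le j\le \ell(w)-i$, then $\Jb_i^w\le\Jb_j^w$.
\end{theorem}

Thus the sequence increases on its lower half, but no two terms beyond the middle are compared.
This leaves two questions.

\begin{question}\label{q-main}\leavevmode
\begin{enumerate}
\item Is the sequence $(b_i^w)_i$ unimodal for every $w$?
\item Is there any universal comparison between the numbers $\Jb^w_i$ beyond Theorem~\ref{thm-BE}?
\end{enumerate}
\end{question}

Unimodality holds when $X_w$ is smooth, by the hard Lefschetz theorem.
For $J\ne\emptyset$ it can fail: Stanton~\cite{St} found a Schubert variety in a Grassmannian whose Betti numbers contain the consecutive terms $31,30,31$.
For $J=\emptyset$ we know of no earlier counterexample in any Coxeter group.
Bj\"orner and Ekedahl showed that in finite Coxeter groups the last $k$ terms of $(b_i^w)_i$ decrease once $\ell(w)$ is large in terms of $k$~\cite[Theorem E]{BE}.
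Brenti conjectured log-concavity for all Bruhat intervals of finite Weyl groups~\cite{Br}.

Burrull, Gui, and Hu~\cite{BGH} posed the behavior of the upper half as an open problem and studied it asymptotically.
They proved that the Betti numbers of dilated spherical Schubert varieties in an affine Grassmannian converge, after rescaling, to a log-concave function.
One might therefore expect failures of unimodality to be small effects that vanish in the limit.

We show that, in the generality of Theorem~\ref{thm-BE}, this is far from true.
We answer the first part of Question~\ref{q-main} in the negative, and we answer the second part completely for degrees proportional to $\ell(w)$.

\subsection{Our setting}
All Coxeter systems we construct have finite rank and are \emph{simply laced}: a product of two distinct generators has order $2$ or $3$.
They are therefore Weyl groups of Kac--Moody groups.

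Let $w\in\JW$ have length $n\ge1$, and let $b=\sum_i\Jb_i^w$.
Following~\cite{BGH}, but normalizing the total mass and the length to be $1$, we attach to $w$ a probability measure and a step function,
\[
\fm_w:=\frac1b\sum_{i=0}^n\Jb^w_i\,\delta_{i/n},
\qquad
S_w(z):=\frac nb\,\Jb^w_{\lfloor nz\rfloor}\quad(z\in\RR).
\]
Terms with index outside $[0,n]$ are zero.
A \emph{continuous density} will mean a continuous function $f\colon\RR\to\RR_{\ge0}$ with compact support and integral $1$.

\subsection{Main results}

\subsubsection{Full flag varieties}
Our first theorem says that, near any point of the upper half, a non-parabolic lower interval can have any shape.

\begin{theorem}\label{thm-full}
Every $t\in(\frac12,1)$ lies in an open interval $I$ with the following properties.
\begin{enumerate}
\item\label{full-weak} \emph{(Weak convergence.)} For every Borel probability measure $\nu$ supported in $I$, there are elements $w_k$ of simply-laced Coxeter groups, with $J=\emptyset$ and $\ell(w_k)\to\infty$, such that $\fm_{w_k}$ converges weakly to $\nu$.
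\item\label{full-unif} \emph{(Uniform convergence.)} For every continuous density $f$ supported in $I$, there are such elements for which $S_{w_k}$ converges uniformly to $f$.
\end{enumerate}
\end{theorem}

The range of $t$ is optimal, since by Theorem~\ref{thm-BE} no limit measure is supported in $[0,\frac12)$.
Taking $f$ with many bumps gives the next statement.

\begin{corollary}
The sequence $(b_i^w)_i$ need not be unimodal.
It can have arbitrarily many peaks, with heights in any prescribed order, all with $i/\ell(w)$ arbitrarily close to any given $t\in(\frac12,1)$.
\end{corollary}

The valleys can also be very deep.
Since $[e,w]$ has at most $2^{\ell(w)}$ elements, the following is best possible up to the value of the constant.

\begin{theorem}\label{thm-valley}
There are a constant $c>0$ and arbitrarily long elements $w$ of simply-laced Coxeter groups such that, for some $i<j<k$,
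\[
b_j^w\le e^{-c\,\ell(w)}\min(b_i^w,b_k^w).
\]
\end{theorem}

\subsubsection{Partial flag varieties}
When $J$ may vary, the whole upper half can be prescribed.

\begin{theorem}\label{thm-partial}
Let $f$ be a continuous density supported in $[\frac12,1]$.
For all large $n$ there are a simply-laced Coxeter system, a subset $J$ of its generators, and an element $w_n\in\JW$ of length $n$, such that $S_{w_n}$ converges uniformly to $f$.
\end{theorem}

Bringing in the lower half as well, we obtain the converse of Theorem~\ref{thm-BE}.

\begin{theorem}\label{thm-converse}
Let $\mathcal T\subset(0,1)$ be finite and let $\lhd$ be a strict total order on $\mathcal T$.
The following are equivalent.
\begin{enumerate}
\item\label{conv-1} We have $t\lhd t'$ for all $t,t'\in\mathcal T$ with $t<t'\le1-t$.
\item\label{conv-2} For all large $n$ there are a simply-laced Coxeter system, a subset $J$ of its generators, and an element $w\in\JW$ of length $n$, such that
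\[
\Jb^w_{\lfloor tn\rfloor}<\Jb^w_{\lfloor t'n\rfloor}\quad\text{whenever }t\lhd t'.
\]
\end{enumerate}
\end{theorem}

In Theorems~\ref{thm-partial} and~\ref{thm-converse}, the element can be taken to be a Coxeter element and $W_J$ to be a maximal parabolic subgroup (Remark~\ref{rmk-max}).

\subsubsection{The hypergraph formula}
The results for $J=\emptyset$ rest on an exact formula.
A \emph{hypergraph} $H=(V,E)$ is a finite set $V$ with a finite family $E$ of nonempty subsets of $V$, called \emph{edges}.
Repeated edges are allowed and are regarded as distinct.
For $U\subseteq V$, let $\iota(U)$ be the number of edges contained in $U$.

Let $W_H$ be the simply-laced Coxeter group with generators $s_v$ ($v\in V$) and $s_\eta$ ($\eta\in E$), in whose diagram the only bonds join $s_v$ to $s_\eta$ for $v\in\eta$.
Put
\[
w_H:=\Bigl(\prod_{\eta\in E}s_\eta\Bigr)\Bigl(\prod_{v\in V}s_v\Bigr)\Bigl(\prod_{\eta\in E}s_\eta\Bigr).
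\]

\begin{theorem}[Hypergraph formula]\label{thm-formula}
We have $\ell(w_H)=|V|+2|E|$ and
\[
\sum_{x\le w_H}q^{\ell(x)}=\sum_{U\subseteq V}q^{|V|-|U|}(1+q)^{2|E|-\iota(U)}.
\]
\end{theorem}

At $q=1$ the set $U$ has weight proportional to $2^{-\iota(U)}$.
So a random element of $[e,w_H]$ is governed by a soft version of a random independent set of $H$.
We choose $H$ so that this model has two coexisting phases.

\subsection{An example}
The two constructions can be seen in small cases.

\begin{example}
If $H$ has two vertices and one edge containing both, then $w_H=s_2s_1s_3s_2$ in $\mathfrak S_4$.
Theorem~\ref{thm-formula} gives
\[
q^2(1+q)^2+2q(1+q)^2+(1+q)=1+3q+5q^2+4q^3+q^4.
\]
The hypergraphs we need for Theorem~\ref{thm-valley} are much larger, and we obtain them by a probabilistic argument.
\end{example}

\begin{example}
Consider the diagram formed by a path $s_1,s_2,s_3$ and three further nodes $s_4,s_5,s_6$, each joined to $s_3$.
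Let $w=s_1s_2\cdots s_6$ and $J=S\setminus\{s_1\}$.
By Lemma~\ref{lem-digraph}, the generating function of the parabolic interval below $w$ is $1+q+q^2+q^3(1+q)^3$.
The three extra nodes reward the path for being complete.
The product of two copies of this interval has the sequence
\[
(1,2,3,4,9,14,\mathbf{15,14,17},20,15,6,1).
\]
Theorems~\ref{thm-partial} and~\ref{thm-converse} use many long paths with carefully chosen rewards.
\end{example}

\subsection{Connections with other works}

\subsubsection{Unconstrained sequences}
Alavi, Malde, Schwenk, and Erd\H os~\cite{AMSE} used joins of unions of cliques to show that the independence sequence of a graph can be ordered arbitrarily.
Our mutually exclusive ``markers'' in Sections~\ref{sec-weak} and~\ref{sec-par} adapt that device.
For well-covered graphs the lower half of the sequence increases, and Cutler and Pebody~\cite{CP} proved the conjecture of Michael and Traves~\cite{MT} that the upper half is unconstrained.
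They did so by approximating all sequences whose ratio to the binomial coefficients increases.
Proposition~\ref{prop-omega} plays the same role here.

\subsubsection{Matroids}
The numbers of flats of a matroid satisfy the analog of Theorem~\ref{thm-BE}~\cite{BHMPW}.
Larson~\cite{La} showed that they need not be log-concave, and Divoux, Larson, Lowen, and Wang~\cite{DLLW} showed that they can have many peaks.
Our constructions do not use theirs.

\subsubsection{Phase coexistence}
Random independent sets in bipartite expanders tend to lie almost entirely on one side.
This was exploited by Dyer, Frieze, and Jerrum~\cite{DFJ}, and Sly~\cite{Sly} used such graphs as two-state gadgets.
These ideas underlie Sections~\ref{sec-phases} and~\ref{sec-weak}.
The two sides of our graphs are made unequal, so that the two phases have comparable weights but different lengths.

\subsubsection{What remains open}
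Our non-unimodal examples with $J=\emptyset$ lie in groups that are neither finite nor affine.
They do not decide Question~\ref{q-main}(1) for finite Weyl groups, and they have no bearing on Brenti's conjecture.
In finite type we prove only that the maximum of $(b_i^w)_i$ can lie arbitrarily close to the top (Lemma~\ref{lem-top}).
Hence the $k$ terms in~\cite[Theorem E]{BE} cannot be replaced by a fixed proportion of all terms.

The interval $I$ that we obtain in Theorem~\ref{thm-full} is short, and the rank grows in all our constructions.
We therefore ask the following.

\begin{question}
Do Theorems~\ref{thm-partial} and~\ref{thm-converse} hold with $J=\emptyset$?
In a fixed Coxeter group of finite rank, is every weak limit of the measures $\fm_w$, as $\ell(w)\to\infty$, log-concave?
\end{question}

\subsection{Structure of the paper}
Section~\ref{sec-pre} collects standard facts.
Section~\ref{sec-formula} proves the hypergraph formula, and Section~\ref{sec-phases} proves Theorem~\ref{thm-valley}.
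The two parts of Theorem~\ref{thm-full} are proved in Sections~\ref{sec-weak} and~\ref{sec-unif}.
Sections~\ref{sec-par} and~\ref{sec-conv} treat parabolic intervals and depend only on Section~\ref{sec-pre}.

\section{Preliminaries}\label{sec-pre}

\subsection{Words and roots}
Let $(W,S)$ be simply laced, with simple roots $\alpha_s$.
For $s\neq s'$, the root $s(\alpha_{s'})$ equals $\alpha_{s'}+\alpha_s$ if $s$ and $s'$ are joined in the diagram, and equals $\alpha_{s'}$ otherwise.
Every root has either all coefficients nonnegative or all coefficients nonpositive.
We use the following facts from~\cite[Chapters 1--4]{BB}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The interval $[e,w]$ consists of the products of the subwords of any reduced word for $w$.
\item\label{W2} A word $s_1\cdots s_k$ is reduced if and only if all the roots $s_1\cdots s_{j-1}(\alpha_{s_j})$ are positive. In that case the set of these roots depends only on the product of the word.
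\item\label{W3} If $s$ is a left (right) descent of $w$, then $[e,w]$ is stable under left (right) multiplication by $s$. The projection $W\to\JW$ preserves the order.
\item\label{W4} Any two reduced words for the same element are related by commutations and braid moves.
\end{enumerate}
We write $\pi_w(q):=\sum_i\Jb_i^wq^i$.
In a direct product of Coxeter groups we have $\pi_{(w,w')}=\pi_w\pi_{w'}$.

\subsection{Measures and step functions}
Weak convergence of probability measures on $[0,1]$ is metrized by
\[
\operatorname{d}(\nu,\nu'):=\sup\Bigl\{\Bigl|\int\psi\,\mathrm d\nu-\int\psi\,\mathrm d\nu'\Bigr|\ \Big|\ \psi\text{ is $1$-Lipschitz}\Bigr\}.
\]
We also use Hoeffding's inequality~\cite{Ho}: a sum of $N$ independent variables, each confined to an interval of length $c$, exceeds its mean by at least $u>0$ with probability at most $\exp(-2u^2/(Nc^2))$.
The same bound holds for deviations below the mean.

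For a nonzero polynomial $P=\sum_iP_iq^i$ with nonnegative coefficients and an integer $n\ge1$, put
\[
\fm[P,n]:=\frac1{P(1)}\sum_iP_i\,\delta_{i/n},\qquad S[P,n](z):=\frac{n\,P_{\lfloor nz\rfloor}}{P(1)}.
\]
Thus $\fm_w=\fm[\pi_w,\ell(w)]$ and $S_w=S[\pi_w,\ell(w)]$.

\begin{lemma}\label{lem-smooth}
Let $P^{(k)},Q^{(k)}$ be such polynomials, with $\deg Q^{(k)}=O(n_k)$.
Suppose that $S[P^{(k)},n_k]$ converges uniformly to a continuous density $f$, and that $\fm[Q^{(k)},n_k]$ converges weakly to $\nu$.
Then $S[P^{(k)}Q^{(k)},n_k]$ converges uniformly to the convolution $f*\nu$.
\end{lemma}

\begin{proof}
Since $\lfloor n(z-j/n)\rfloor=\lfloor nz\rfloor-j$, we have $S[PQ,n]=S[P,n]*\fm[Q,n]$.
Replacing $S[P^{(k)},n_k]$ by $f$ causes an error that tends to zero uniformly.
The functions $f*\fm[Q^{(k)},n_k]$ converge pointwise to $f*\nu$.
They are equicontinuous and supported in a common compact set, so they converge uniformly.
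\end{proof}

\subsection{Sums of uniform variables}
Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$.
For $d\ge2$ and $\theta\in\RR_{>0}^d$, let $\phi_\theta$ be the continuous density of $\sum_i\theta_i\xi_i$.
Write $[L]_q=1+q+\dots+q^{L-1}$.

\begin{lemma}\label{lem-box}
If $n\to\infty$ and $L_i/n\to\theta_i$ for $1\le i\le d$, then $S\bigl[\prod_i[L_i]_q,n\bigr]$ converges uniformly to $\phi_\theta$.
\end{lemma}

\begin{proof}
For $d=2$, the coefficient of $q^j$ is $\max\{0,\min(j+1,L_1,L_2,L_1+L_2-1-j)\}$, and the claim follows.
For $d>2$, apply Lemma~\ref{lem-smooth} to the first two factors and the remaining ones.
\end{proof}

We call $\theta$ \emph{normalized} if $d\geq2$ and $\sum_i\theta_i=1$.
In that case $\phi_\theta$ is positive exactly on $(0,1)$ and is symmetric about $\frac12$.
It is proportional to the volume of a moving hyperplane section of a cube, so it is log-concave by the Brunn--Minkowski inequality.
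In particular it is nonincreasing on $[\frac12,1]$, and $\phi_\theta(\frac12)\ge1$.

\section{The hypergraph formula}\label{sec-formula}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
For $F\subseteq E$ and $T\subseteq V$, put $a_F=\prod_{\eta\in F}s_\eta$ and $c_T=\prod_{v\in T}s_v$.
Both are products of commuting generators.
Let $N(T)$ be the set of edges that meet $T$.
Consider the words
\begin{equation}\label{eq-normal}
a_F\,c_T\,a_{F'},\qquad F\subseteq E,\quad T\subseteq V,\quad F'\subseteq N(T).
\end{equation}
The roots attached to such a word in~\ref{W2} are
\[
\alpha_\eta\quad(\eta\in F),\qquad a_F(\alpha_v)\quad(v\in T),\qquad
a_F\Bigl(\alpha_\eta+\sum_{v\in\eta\cap T}\alpha_v\Bigr)\quad(\eta\in F').
\]
The element $a_F$ does not change the coefficient of any $\alpha_v$.
Hence each root of the second or third kind has a positive coefficient on some $\alpha_v$, and so is positive.
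All the words \eqref{eq-normal} are therefore reduced.
Since $N(V)=E$, this includes the word $a_Ec_Va_E$ defining $w_H$.

The set of roots determines $T$, as the set of $v$ for which $\alpha_v$ occurs in some root.
It determines $F$, through the roots in which no $\alpha_v$ occurs.
The product of the word then determines $F'$.
So the words \eqref{eq-normal} represent distinct elements.

They lie below $w_H$ by~\ref{W1}.
Conversely, every subword of $a_Ec_Va_E$ has the form $a_Fc_Ta_{F''}$.
A letter $s_\eta$ with $\eta\in F''\setminus N(T)$ commutes with $c_T$ and can be absorbed into $a_F$.
Hence \eqref{eq-normal} lists all of $[e,w_H]$, and
\[
\pi_{w_H}(q)=\sum_{T\subseteq V}q^{|T|}(1+q)^{|E|+|N(T)|}.
\]
Now put $U=V\setminus T$ and use $|N(T)|=|E|-\iota(U)$.
\end{proof}

We call $2^{-\iota(U)}$ the \emph{weight} of $U$, and we write $Z(H)$ for the total weight of all subsets of $V$.
From now on $U$ is random, with probability $2^{-\iota(U)}/Z(H)$, and
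\[
Y:=|U|+\tfrac12\iota(U).
\]
Theorem~\ref{thm-formula} can be restated as follows.

\begin{corollary}\label{cor-law}
The length of a uniformly random element of $[e,w_H]$ has the same law as
\[
|V|+|E|-Y+\Xi,
\]
where, given $U$, the variable $\Xi$ is a sum of $2|E|-\iota(U)$ independent variables uniform on $\{\pm\frac12\}$.
\end{corollary}

\begin{lemma}\label{lem-half}
For every nonempty $\tau\subseteq V$ we have $\PP(\tau\not\subseteq U)\ge\frac12$.
\end{lemma}

\begin{proof}
Removing a fixed vertex of $\tau$ maps the sets containing $\tau$ injectively to sets not containing $\tau$, and it does not decrease the weight.
\end{proof}

\section{Two coexisting phases}\label{sec-phases}

\subsection{A hypergraph with two phases}

\begin{proposition}\label{prop-phases}
There are constants $C,\gamma>0$ such that, for all large $m$, some hypergraph $H_m$ satisfies $m\le\ell(w_{H_m})\le Cm$ and
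\[
\PP(Y\le0.4m)\ge\tfrac14,\qquad \PP(Y\ge0.45m)\ge\tfrac14,\qquad \PP(0.4m<Y<0.45m)\le e^{-\gamma m}.
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,0.01]$ so small that $\sum_{i<\varepsilon m}\binom mi\le e^{m/1000}$ for all $m$.
Fix a positive integer $D$ with $32(1-\varepsilon^2/2)^D<1$.

\emph{Step 1: an expander.}
Let $L=\{u_1,\dots,u_m\}$ and $R$ be disjoint sets of size $m$.
Choose $Dm$ pairs from $L\times R$ independently and uniformly.
For $A\subseteq L$ and $B\subseteq R$, let $j(A,B)$ be the number of chosen pairs in $A\times B$.
If $|A|,|B|\ge\varepsilon m$, the expectation of $2^{-j(A,B)}$ is at most $(1-\varepsilon^2/2)^{Dm}$.
By Markov's inequality, $j(A,B)<3m$ has probability at most $8^m(1-\varepsilon^2/2)^{Dm}$.
There are $4^m$ choices of $(A,B)$, so we can fix the pairs in such a way that
\begin{equation}\label{eq-expand}
j(A,B)\ge3m\quad\text{whenever }|A|,|B|\ge\varepsilon m.
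\end{equation}

For $0\le a\le a^*:=\lfloor0.7m\rfloor$, let $H^{(a)}$ have vertex set $\{u_1,\dots,u_a\}\cup R$.
Its edges are the chosen pairs inside this set, together with the singletons $\{v\}$ for $v\in R$.
Then $m\le\ell(w_{H^{(a)}})\le Cm$ with $C=2D+4$.
Writing $A=U\cap L$ and $B=U\cap R$, we have
\[
\iota(U)=|B|+j(A,B),\qquad Y=|A|+\tfrac32|B|+\tfrac12j(A,B).
\]
The sets with $B=\emptyset$ and the sets with $A=\emptyset$ show that
\begin{equation}\label{eq-Z}
Z(H^{(a)})\ge\max\{2^a,(3/2)^m\}.
\end{equation}

\emph{Step 2: a gap.}
We bound the total weight of three families of sets.
\begin{enumerate}[label=(\alph*)]
\item The sets with $|A|,|B|\ge\varepsilon m$ have weight at most $4^m\cdot8^{-m}$, by \eqref{eq-expand}.
\item The sets with $|A|<\varepsilon m$ and $Y<0.45m$ satisfy $|B|<0.3m$.
Under the weights $2^{-|B|}$, the size of $B$ is binomial with parameters $m$ and $\frac13$.
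By Hoeffding's inequality, these sets have weight at most $e^{m/1000}(3/2)^me^{-m/450}$.
\item The sets with $|B|<\varepsilon m$ and $Y>0.4m$ satisfy $|A|>0.375m$ or $j(A,B)>0.02m$.
Since $a/2\le0.35m$, Hoeffding's inequality shows that these sets have weight at most $e^{m/1000}\,2^a\,(e^{-m/800}+2^{-0.02m})$.
\end{enumerate}
By \eqref{eq-Z}, the three families together have probability at most $e^{-\gamma m}$, where $\gamma=10^{-4}$.
This holds for large $m$, uniformly in $a$.
Every set outside these families satisfies
\begin{equation}\label{eq-two}
\bigl(|A|<\varepsilon m\text{ and }Y\ge0.45m\bigr)\quad\text{or}\quad\bigl(|B|<\varepsilon m\text{ and }Y\le0.4m\bigr).
\end{equation}
So the last inequality of the proposition holds for every $H^{(a)}$.

\emph{Step 3: balancing the phases.}
Let $p_a$ be the probability of $Y\ge0.45m$ in $H^{(a)}$.
For $a=0$ the set $A$ is empty, so $p_0\ge1-e^{-\gamma m}$ by (b).
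For $a=a^*$, the sets with $|A|<\varepsilon m$ have weight at most $e^{m/1000}(3/2)^m$.
This is $o(2^{a^*})$, because $0.7\log2-\log\frac32>0.07$.
Hence $p_{a^*}\to0$ by \eqref{eq-Z} and \eqref{eq-two}.

The law of $U$ in $H^{(a-1)}$ is its law in $H^{(a)}$ conditioned on $u_a\notin U$.
Lemma~\ref{lem-half} therefore gives $p_{a-1}\le2p_a$.
The least $a$ with $p_a<\frac12$ thus has $p_a\ge\frac14$.
For this $a$ we also have $\PP(Y\le0.4m)\ge\frac12-e^{-\gamma m}\ge\frac14$.
Take $H_m=H^{(a)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-valley}}
Let $w=w_{H_m}$ and $n_0=|V|+|E|$, and use Corollary~\ref{cor-law}.
Since $2|E|\le Cm$, Hoeffding's inequality gives $\PP(|\Xi|>0.01m)\le2e^{-\gamma'm}$ for a constant $\gamma'>0$.
So for large $m$, each of the two ranges
\[
\ell(x)\le n_0-0.44m\qquad\text{and}\qquad\ell(x)\ge n_0-0.41m
\]
contains at least one fifth of the elements $x\in[e,w]$.
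The proportion of elements strictly between these ranges is at most $e^{-\gamma m}+2e^{-\gamma'm}$.

Let $i$ and $k$ be the most frequent lengths in the two ranges, and let $j$ be any integer strictly between the ranges.
Then
\[
b_j^w\le5(Cm+1)\bigl(e^{-\gamma m}+2e^{-\gamma'm}\bigr)\min(b_i^w,b_k^w).
\]
Since $m\le\ell(w)\le Cm$, the theorem follows.\qed

\section{The weak convergence for full flag varieties}\label{sec-weak}

Let $\mathcal M$ be the set of weak limits of sequences $(\fm_{w_k})_k$, where the $w_k$ lie in simply-laced groups, $J=\emptyset$, and $\ell(w_k)\to\infty$.

\subsection{Outline of the proof of Theorem~\ref{thm-full}\ref{full-weak}}
The variance of $Y$ in $H_m$ has order $m^2$.
It follows that one local constraint changes the mean of $Y$ by an amount of order $m$, so that $H_m$ acts as a switch.
We take $N$ copies of this switch and add a hypergraph of negligible size that decides at random how many of them are turned on.
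This realizes every measure on one interval.
We then move that interval by taking direct products.

\subsection{A switch}
Write $H_m=(V_m,E_m)$ and $\ell_m=\ell(w_{H_m})$.
Put
\[
\Lambda:=\frac{|V_m|+|E_m|-Y}{\ell_m}\in[0,1].
\]

\begin{lemma}\label{lem-switch}
There are nonempty sets $\tau_m\subseteq V_m$ and numbers $0\le x<x'\le1$ and $\rho\in[\frac12,1]$ such that, as $m\to\infty$ along a subsequence,
\[
\PP(\tau_m\not\subseteq U)\to\rho,\qquad \EE[\Lambda]\to x,\qquad \EE[\Lambda\mid\tau_m\not\subseteq U]\to x'.
\]
\end{lemma}

\begin{proof}
Proposition~\ref{prop-phases} gives $\operatorname{Var}Y\ge\frac14\cdot\frac14\cdot(0.05m)^2=m^2/6400$.
On the other hand,
\[
\operatorname{Var}Y=\sum_{v\in V_m}\operatorname{Cov}(\mathbf 1_{v\in U},Y)+\frac12\sum_{\eta\in E_m}\operatorname{Cov}(\mathbf 1_{\eta\subseteq U},Y),
\]
and $|V_m|+\frac12|E_m|\le Cm$.
So some singleton or edge $\tau_m$ satisfies $\operatorname{Cov}(\mathbf 1_{\tau_m\subseteq U},Y)\ge m/(6400C)$.
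This covariance equals
\[
\PP(\tau_m\not\subseteq U)\bigl(\EE[Y]-\EE[Y\mid\tau_m\not\subseteq U]\bigr).
\]
Hence $\EE[\Lambda\mid\tau_m\not\subseteq U]-\EE[\Lambda]\ge1/(6400C^2)$.
Now use Lemma~\ref{lem-half} and pass to a subsequence along which the three quantities converge.
\end{proof}

\subsection{All measures on one interval}

\begin{proposition}\label{prop-window}
Every Borel probability measure on $[x,x']$ belongs to $\mathcal M$.
\end{proposition}

\begin{proof}
Fix positive integers $N$ and $c_0,\dots,c_N$.
For $m$ in the subsequence of Lemma~\ref{lem-switch}, we build a hypergraph $\widetilde H_m$.
Start with $N$ disjoint copies of $H_m$, and let $\tau^{(i)}$ be the copy of $\tau_m$ in the $i$-th of them.
Add new vertices called \emph{markers}: $c_0-1$ of type $0$, and $c_j$ of type $j$ for $1\le j\le N$.
Let $M$ be the number of markers.
Add the following new edges, each with multiplicity $\mu=\lfloor\sqrt m\rfloor$:
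\begin{itemize}
\item $\{z,z'\}$, for any two distinct markers $z,z'$;
\item $\{z\}\cup\tau^{(i)}$, for any marker $z$ of type $j$ and any $1\le i\le j$.
\end{itemize}
Then $\widetilde w_m:=w_{\widetilde H_m}$ has length $N\ell_m+O(\sqrt m)$.

Call a set of vertices of $\widetilde H_m$ \emph{good} if it contains no new edge.
The sets that are not good have total weight at most $2^{M-\mu}Z(H_m)^N$.
The sets without markers already have weight $Z(H_m)^N$.
So the random set is good with probability tending to $1$.

A good set contains at most one marker.
Define its type to be the type of that marker, or $0$ if it has none.
The good sets of type $j$ have total weight
\[
c_j\,\PP(\tau_m\not\subseteq U)^j\,Z(H_m)^N.
\]
Hence the probability of being good of type $j$ tends to $p_j:=c_j\rho^j/\sum_ic_i\rho^i$.

Condition on being good of type $j$.
The traces of the set on the $N$ copies of $H_m$ are then independent.
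The first $j$ have the law of $U$ given $\tau_m\not\subseteq U$, and the others have the law of $U$.
Let $\Lambda_1,\dots,\Lambda_N$ be the corresponding values of $\Lambda$.
In Corollary~\ref{cor-law} for $\widetilde H_m$, the variable $\Xi$ has conditional mean $0$ and conditional variance $O(m)$.
Therefore the length, divided by $\ell(\widetilde w_m)$, differs from $\frac1N\sum_i\Lambda_i$ by $o(1)$ in mean square.
This average has variance at most $\frac1{4N}$, and its mean tends to
\[
x_j:=x+\tfrac jN(x'-x).
\]
It follows that
\begin{equation}\label{eq-mix}
\limsup_m\ \operatorname{d}\Bigl(\fm_{\widetilde w_m},\ \sum_{j=0}^Np_j\delta_{x_j}\Bigr)\le\frac1{2\sqrt N}.
\end{equation}

Now let $\nu$ be a probability measure on $[x,x']$.
It is within distance $1/N$ of a probability measure on $\{x_0,\dots,x_N\}$.
As the integers $c_j$ vary, the vectors $(p_j)_j$ are dense among all probability vectors.
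So we can arrange that $\operatorname{d}(\nu,\sum_jp_j\delta_{x_j})\le2/N$.
Since $N$ is arbitrary, \eqref{eq-mix} shows that $\nu\in\mathcal M$.
\end{proof}

\subsection{Moving the interval}
For $u\neq e$, let $\av(u)$ be the mean of $\fm_u$, with $J=\emptyset$.
A simple reflection has $\av(u)=\frac12$.
We also need values close to $1$.

\begin{lemma}\label{lem-top}
For every $\alpha<1$ there is an element $u$ of a symmetric group such that $\av(u)>\alpha$.
Moreover, $u$ can be chosen so that every $i$ maximizing $b_i^u$ satisfies $i>\alpha\,\ell(u)$.
\end{lemma}

\begin{proof}
Fix $r>4$ with $\frac{r-4}{r+4}>\alpha$, and let $n=r^2k$ with $k\to\infty$.
Cut $\{1,\dots,n\}$ into $r$ consecutive blocks of size $rk$.
Let $\mathcal D$ be the set of permutations that send exactly $k$ elements of each block into each block.
This is a double coset of the parabolic subgroup $(\mathfrak S_{rk})^r$.
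Let $u\in\mathcal D$ have maximal length.
Every generator of that subgroup is a left and a right descent of $u$, so $\mathcal D\subseteq[e,u]$ by~\ref{W3}.
Stirling's formula gives a constant $C_r$ such that
\[
\bigl|[e,u]\bigr|\ge|\mathcal D|=\frac{((rk)!)^{2r}}{(k!)^{r^2}}\ge n!\,n^{-C_r}.
\]

Exactly $\binom r2^2k^2\le n^2/4$ inversions of $u$ have their positions in different blocks and their values in different blocks.
There are at most $2r\binom{rk}2\le n^2/r$ other inversions.
Hence $\ell(u)\le(\frac14+\frac1r)n^2$.

The length of a uniform element of $\mathfrak S_n$ has mean $n(n-1)/4$ and is a sum of $n$ independent variables with values in $[0,n]$.
By Hoeffding's inequality, for large $n$ at most $n!\,e^{-n/(2r^2)}$ permutations have length at most $(\frac14-\frac1r)n^2$.
So all but an exponentially small proportion of the elements of $[e,u]$ have length greater than $\frac{r-4}{r+4}\ell(u)$.
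The most frequent length accounts for a proportion at least $1/(\ell(u)+1)$.
Both claims follow for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-full}\ref{full-weak}]
Let $x^*=(x+x')/2$.
If $t\le x^*$, let $u$ be a simple reflection.
Otherwise, use Lemma~\ref{lem-top} to choose $u$ with $\av(u)>t$.
In both cases there is $\theta\in(0,1]$ such that the map
\[
h(z):=\theta z+(1-\theta)\av(u)
\]
sends $x^*$ to $t$.
Let $I$ be the image of $(x,x')$ under $h$.

A probability measure supported in $I$ has the form $h_*\nu$, with $\nu$ a probability measure on $[x,x']$.
By Proposition~\ref{prop-window}, $\nu$ is the limit of some sequence $(\fm_{w_k})_k$ with $\ell(w_k)\to\infty$.
Form the element $(w_k,u,\dots,u)$ of a direct product, with $\lfloor(1-\theta)\ell(w_k)/(\theta\ell(u))\rfloor$ copies of $u$.
By the law of large numbers, the measures of these elements converge weakly to $h_*\nu$.
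\end{proof}

\section{The uniform convergence for full flag varieties}\label{sec-unif}

To pass from measures to individual Betti numbers, we multiply by an interval whose step functions are known to converge uniformly.
Such intervals are supplied by the theorem of Burrull, Gui, and Hu~\cite[Theorem 1.3(2)]{BGH}, of which we need the following case.

Let $W$ be the affine Weyl group of type $\widetilde A_2$, let $J$ generate its finite Weyl group, and let $\lambda$ be the sum of the two simple coroots.
The translation $t_{k\lambda}$ lies in $\JW$ and has length $4k$.
The theorem states that the functions $z\mapsto k^{-1}\,\Jb^{t_{k\lambda}}_{\lfloor kz\rfloor}$ converge uniformly on $[0,4]$.
The limit is a positive multiple of the length of the section at height $z$ of a convex polygon.
This polygon has a single point at each of its extreme heights $0$ and $4$, so the limit is continuous and vanishes at both ends.

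\begin{lemma}\label{lem-kernel}
In type $\widetilde A_2$ there are elements $y_k$ of length $4k+3$ such that, with $J=\emptyset$, the functions $S_{y_k}$ converge uniformly to a continuous density $\kappa$.
\end{lemma}

\begin{proof}
Keep $J$ as above, let $w_0$ be the longest element of $W_J$, and put $y_k=w_0t_{k\lambda}$.
By~\ref{W3}, the interval $[e,y_k]$ is the union of the cosets $W_Jv$ with $v\in\JW$ and $v\le t_{k\lambda}$.
Therefore
\[
\sum_{v\le y_k}q^{\ell(v)}=(1+q)(1+q+q^2)\sum_i\Jb_i^{t_{k\lambda}}q^i.
\]
The claim follows from the quoted theorem and Lemma~\ref{lem-smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-full}\ref{full-unif}]
For a density $g$ and $\delta>0$, write $g_\delta(z)=\delta^{-1}g(z/\delta)$.
By part~\ref{full-weak}, there are elements $w_k$ with $\ell(w_k)\to\infty$ such that $\fm_{w_k}$ converges weakly to $f(z)\,\mathrm dz$.

Fix $\delta\in(0,1)$.
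Choose $j_k$ so that $\ell(y_{j_k})/n_k\to\delta$, where $n_k=\ell(w_k)+\ell(y_{j_k})$.
Then $S[\pi_{y_{j_k}},n_k]$ converges uniformly to $\kappa_\delta$, and $\fm[\pi_{w_k},n_k]$ converges weakly to $f_{1-\delta}(z)\,\mathrm dz$.
By Lemma~\ref{lem-smooth}, the step functions of the elements $(w_k,y_{j_k})$ converge uniformly to $\kappa_\delta*f_{1-\delta}$.
As $\delta\to0$, this function converges uniformly to $f$.
A diagonal sequence completes the proof.
\end{proof}

\section{Parabolic intervals}\label{sec-par}

\subsection{Coxeter elements}
Let $\Gamma$ be a finite directed graph with vertex set $S$, without directed cycles or multiple arrows.
Let $W$ be the simply-laced Coxeter group whose diagram is the underlying graph of $\Gamma$.
Let $w_\Gamma$ be the product of all the generators, in an order in which every arrow points from left to right.
Let $J$ be the set of vertices that receive at least one arrow.

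Call $T\subseteq S$ \emph{feasible} if each vertex of $T\cap J$ receives an arrow from a vertex of $T$.
Such set systems are familiar in the theory of antimatroids~\cite{KLS}.
In finite type, parabolic intervals below products of distinct generators are studied in~\cite{CNS}.

\begin{lemma}\label{lem-digraph}
We have $w_\Gamma\in\JW$, and $\Jb_i^{w_\Gamma}$ is the number of feasible sets of size $i$.
\end{lemma}

\begin{proof}
The elements below $w_\Gamma$ are the subwords $w_T$ for $T\subseteq S$.
They are distinct, and $\ell(w_T)=|T|$.
No letter of $w_T$ is repeated, so by~\ref{W4} its reduced words are related by commutations alone.
Hence the left descents of $w_T$ are the vertices of $T$ that receive no arrow from $T$.
Thus $w_T\in\JW$ exactly when $T$ is feasible, and this holds for $T=S$.
\end{proof}

Let $\mathcal F$ be the set of continuous densities $f$ for which there are such graphs $\Gamma_n$, with $n$ vertices for all large $n$, such that $S_{w_{\Gamma_n}}$ converges uniformly to $f$.
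By a diagonal argument, a continuous density that is a uniform limit of members of $\mathcal F$ belongs to $\mathcal F$.

\begin{remark}\label{rmk-max}
Add to $\Gamma$ one new vertex, with an arrow to every vertex of $S\setminus J$.
The new parabolic subgroup is maximal, and the generating function $\pi$ becomes $1+q\pi$.
This does not change the uniform limit of the step functions.
\end{remark}

\subsection{Increasing reweightings}

\begin{proposition}\label{prop-omega}
Let $\theta\in\RR_{>0}^d$ be normalized.
Let $\omega\colon[0,1]\to\RR_{\ge0}$ be continuous, nondecreasing, and not identically zero.
Then $\omega\phi_\theta/\int\omega\phi_\theta$ belongs to $\mathcal F$.
\end{proposition}

\begin{proof}
Fix an integer $K\ge2$.
For $g$ in the grid $\mathcal G=\{0,\dots,K-1\}^d$, put
\[
\Omega(g):=1+\lfloor K\,\omega(\theta\cdot g/K)\rfloor,
\]
and let $\varphi_g$ be the density of $\sum_i\theta_i(g_i+\xi_i)/K$.
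The function $\Omega$ is nondecreasing for the coordinatewise order on $\mathcal G$.

We have $\phi_\theta=K^{-d}\sum_g\varphi_g$, and $\varphi_g(z)\ne0$ only if $|z-\theta\cdot g/K|\le1/K$.
Since $\omega$ is uniformly continuous, $K^{-d-1}\sum_g\Omega(g)\varphi_g$ converges uniformly to $\omega\phi_\theta$ as $K\to\infty$.
So it suffices to prove, for fixed $K$, that
\begin{equation}\label{eq-goal}
\frac{\sum_g\Omega(g)\varphi_g}{\sum_g\Omega(g)}\in\mathcal F.
\end{equation}

\emph{Step 1: the graph.}
Take $d$ disjoint directed paths, with $N_1,\dots,N_d$ vertices.
For $1\le h\le K-1$, let $p_{i,h}$ be the vertex in position $\lceil hN_i/K\rceil$ on the $i$-th path.
Take also $M=\max\Omega$ further vertices $z_1,\dots,z_M$, called \emph{markers}.
We call the following sets \emph{clauses}:
\begin{itemize}
\item $\{z_j,z_{j'}\}$, for $1\le j<j'\le M$;
\item $\{z_j\}\cup\{p_{i,g_i+1}\mid g_i\le K-2\}$, for $1\le j\le M$ and $g\in\mathcal G$ with $\Omega(g)\le j$.
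\end{itemize}
Their number $C'$ depends only on $\Omega$.
For each clause add $\mu=\lfloor\sqrt n\rfloor$ new vertices, each receiving an arrow from every member of the clause.
Choose the $N_i$ so that $\sum_iN_i=n-M-C'\mu$ and $N_i/n\to\theta_i$.
The resulting graph $\Gamma_n$ has $n$ vertices.

\emph{Step 2: its feasible sets.}
A feasible set consists of an initial segment of each path, an arbitrary set $A$ of markers, and an arbitrary set of new vertices belonging to clauses that these choices meet.
Let $\gamma_i$ be the number of vertices $p_{i,h}$ in the $i$-th segment, so that $\gamma=(\gamma_i)_i\in\mathcal G$.
The number $c(\gamma,A)$ of clauses that are met depends only on $\gamma$ and $A$.
By Lemma~\ref{lem-digraph},
\begin{equation}\label{eq-sum}
\pi_{w_{\Gamma_n}}=\sum_{\gamma\in\mathcal G}P_\gamma Q_\gamma,
\qquad
Q_\gamma:=\sum_Aq^{|A|}(1+q)^{\mu\,c(\gamma,A)},
\end{equation}
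where $P_\gamma$ counts, by total size, the choices of segments with the given $\gamma$.

The clauses of the first kind are all met exactly when $A$ omits at most one marker.
The clause indexed by $(j,g)$ is missed exactly when $z_j\notin A$ and $\gamma\le g$ coordinatewise.
Since $\Omega$ is nondecreasing, a set $A$ that omits only $z_j$ meets every clause exactly when $j<\Omega(\gamma)$.
Counting also the set of all markers, we find exactly $\Omega(\gamma)$ sets $A$ with $c(\gamma,A)=C'$.
Therefore
\begin{equation}\label{eq-Q}
Q_\gamma(1)=2^{\mu C'}\bigl(\Omega(\gamma)+O(2^{-\mu})\bigr),\qquad\deg Q_\gamma=O(\sqrt n).
\end{equation}

\emph{Step 3: the limit.}
The lengths of the segments with a given $\gamma$ range over a box.
Thus $P_\gamma=q^{a}\prod_i[L_i]_q$, where $a/n\to\theta\cdot\gamma/K$ and $L_i/n\to\theta_i/K$.
By Lemmas~\ref{lem-box} and~\ref{lem-smooth}, $S[P_\gamma Q_\gamma,n]$ converges uniformly to $\varphi_\gamma$.

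By \eqref{eq-sum}, $S_{w_{\Gamma_n}}$ is the average of these functions with weights proportional to $P_\gamma(1)Q_\gamma(1)$.
We have $P_\gamma(1)\sim\prod_i(\theta_in/K)$ for every $\gamma$.
So by \eqref{eq-Q} the weights converge to $\Omega(\gamma)/\sum_g\Omega(g)$.
This proves \eqref{eq-goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-partial}}
We show that $f\in\mathcal F$.
By uniform approximation, we may assume that $f$ has a Lipschitz constant $L$ and is supported in an interval $[a,b]\subset(\frac12,1)$.
Fix $\delta>0$, and let $\phi=\phi_\theta$ with $\theta=(1/d,\dots,1/d)$.

Put $a'=(\frac12+a)/2$.
Since $\phi$ is nonincreasing on $[\frac12,1]$, we have $(a-a')\phi(a)\le\int_{a'}^1\phi$.
By the law of large numbers, $\phi(a)\to0$ as $d\to\infty$.
Recall that $\phi(\frac12)\ge1$ and that $\log\phi$ is concave.
So for large $d$ and all $a\le z<z'\le b$,
\[
\frac{\log\phi(z')-\log\phi(z)}{z'-z}\le\frac{\log\phi(a)-\log\phi(\frac12)}{a-\frac12}\le-\frac L\delta.
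\]
The function $\log(f+\delta)$ has Lipschitz constant $L/\delta$.
Hence $(f+\delta)/\phi$ is nondecreasing on $[a,b]$.
Define
\[
\omega(z):=\begin{cases}
0&\text{if }0\le z\le\frac12,\\[2pt]
\dfrac{z-\frac12}{a-\frac12}\cdot\dfrac{\delta}{\phi(z)}&\text{if }\frac12\le z\le a,\\[10pt]
(f(z)+\delta)/\phi(z)&\text{if }a\le z\le b,\\[2pt]
\delta/\phi(b)&\text{if }b\le z\le1.
\end{cases}
\]
This function is continuous and nondecreasing, and $0\le\omega\phi-f\le\delta$.
In particular, $1\le\int\omega\phi\le1+\delta$.
Apply Proposition~\ref{prop-omega} and let $\delta\to0$.\qed

\section{The converse to the Bj\"orner--Ekedahl theorem}\label{sec-conv}

To compare the two halves of the sequence, we need a density $\phi_\theta$ that decays very rapidly away from $\frac12$.

\begin{lemma}\label{lem-steep}
Given $0<\sigma_1<\dots<\sigma_{r+1}=\frac12$, there is a normalized $\theta$ such that
\[
\phi_\theta(\sigma_{i+1})^2>4\,\phi_\theta(\sigma_i)\,\phi_\theta(\tfrac12)\qquad(1\le i\le r).
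\]
\end{lemma}

\begin{proof}
We use induction on $r$.
For $r=0$ there is nothing to prove.
For $r\ge1$, choose $a\in(\sigma_1,\sigma_2)$, and let $\theta'$ be given by the induction hypothesis for the points $(\sigma_i-a)/(1-2a)$ with $i\ge2$.
Let $\theta$ consist of the entries of $(1-2a)\theta'$ followed by $d$ entries equal to $2a/d$.

As $d\to\infty$, the law of large numbers shows that
\[
\phi_\theta(z)\longrightarrow\frac1{1-2a}\,\phi_{\theta'}\Bigl(\frac{z-a}{1-2a}\Bigr)
\]
for every $z$.
The limit satisfies the required inequalities for $i\ge2$, by the choice of $\theta'$.
It satisfies the one for $i=1$ because it vanishes at $\sigma_1$ and is positive at $\sigma_2$.
The inequalities are strict, so they hold for $\phi_\theta$ when $d$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
Write $t\prec t'$ if $t<t'\le1-t$.
This relation is transitive.

Suppose that~\ref{conv-2} holds and that $t\prec t'$.
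Then $\lfloor tn\rfloor\le\lfloor t'n\rfloor\le n-\lfloor tn\rfloor$, so Theorem~\ref{thm-BE} excludes $t'\lhd t$.
This proves~\ref{conv-1}.

Conversely, suppose that $\lhd$ extends $\prec$ on $\mathcal T$.
By transitivity, any new point can be inserted into $\lhd$ after all its $\prec$-predecessors and before all its $\prec$-successors.
So we may enlarge $\mathcal T$ and assume that it consists of the points
\[
\sigma_1<\dots<\sigma_r<\sigma_{r+1}=\tfrac12<t_r<\dots<t_1,\qquad t_i=1-\sigma_i,\quad r\geq1.
\]
Then $\sigma_1\lhd\dots\lhd\sigma_{r+1}$, and $\sigma_i\lhd t_i$ for $i\le r$.

Choose $\theta$ as in Lemma~\ref{lem-steep}.
Put $B_i=\phi_\theta(\sigma_i)$ for $i\le r+1$, and $B_{r+2}=2B_{r+1}$.
By symmetry, $\phi_\theta(t_i)=B_i$.
Since $B_{r+1}$ is the maximum of $\phi_\theta$, the lemma implies that $B_{i+1}\ge2B_i$ for all $i\le r+1$.

For $i\le r$, let $j(i)$ be the largest $j$ with $\sigma_j\lhd t_i$, so that $j(i)\ge i$.
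Choose numbers
\[
\beta_i\in\bigl(\tfrac12B_{j(i)+1},\,B_{j(i)+1}\bigr)
\]
in such a way that $\beta_i<\beta_{i'}$ whenever $j(i)=j(i')$ and $t_i\lhd t_{i'}$.
Then $B_{j(i)}<\beta_i<B_{j(i)+1}$.
So the assignment $\sigma_i\mapsto B_i$, $t_i\mapsto\beta_i$ is strictly increasing with respect to $\lhd$.

We have $\beta_r/B_r>1$.
For $i<r$, Lemma~\ref{lem-steep} gives
\[
\frac{\beta_i}{B_i}>\frac{B_{i+1}}{2B_i}>\frac{2B_{r+1}}{B_{i+1}}>\frac{\beta_{i+1}}{B_{i+1}}.
\]
Hence there is a continuous nondecreasing function $\omega$ on $[0,1]$ that equals $1$ on $[0,\frac12]$ and satisfies $\omega(t_i)=\beta_i/B_i$ for all $i\le r$.
The function $\omega\phi_\theta$ takes the value $B_i$ at $\sigma_i$ and the value $\beta_i$ at $t_i$.
Its values on $\mathcal T$ are therefore strictly ordered by $\lhd$.

By Proposition~\ref{prop-omega}, there are elements $w_n$ of length $n$ whose step functions converge uniformly to a positive multiple of $\omega\phi_\theta$.
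For all large $n$ we thus have $S_{w_n}(t)<S_{w_n}(t')$ whenever $t\lhd t'$.
This is statement~\ref{conv-2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMSE} Y. Alavi, P. J. Malde, A. J. Schwenk, and P. Erd\H os, \emph{The vertex independence sequence of a graph is not constrained}, Congr. Numer. \textbf{58} (1987), 15--23.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics, vol. 231, Springer, 2005.

\bibitem{BE} A. Bj\"orner and T. Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem{BHMPW} T. Braden, J. Huh, J. P. Matherne, N. Proudfoot, and B. Wang, \emph{Singular Hodge theory for combinatorial geometries}, arXiv:2010.06088.

\bibitem{Br} F. Brenti, \emph{Some open problems on Coxeter groups and unimodality}, arXiv:2410.09897.

\bibitem{BGH} G. Burrull, T. Gui, and H. Hu, \emph{Asymptotic log-concavity of dominant lower Bruhat intervals via Brunn--Minkowski inequality}, arXiv:2311.17980.

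\bibitem{CNS} M. B. Can, A. Nayek, and P. Saha, \emph{Toric Schubert varieties in partial flag varieties}, arXiv:2605.01332.

\bibitem{CP} J. Cutler and L. Pebody, \emph{Maximal-clique partitions and the Roller Coaster Conjecture}, J. Combin. Theory Ser. A \textbf{145} (2017), 25--35.

\bibitem{DLLW} A. Divoux, M. Larson, C. Lowen, and S. Wang, \emph{Matroid flat counts can have many peaks}, arXiv:2608.07342.

\bibitem{DFJ} M. Dyer, A. Frieze, and M. Jerrum, \emph{On counting independent sets in sparse graphs}, SIAM J. Comput. \textbf{31} (2002), 1527--1541.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KLS} B. Korte, L. Lov\'asz, and R. Schrader, \emph{Greedoids}, Algorithms and Combinatorics, vol. 4, Springer, 1991.

\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progress in Mathematics, vol. 204, Birkh\"auser, 2002.

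\bibitem{La} M. Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem{MT} T. S. Michael and W. N. Traves, \emph{Independence sequences of well-covered graphs: non-unimodality and the Roller-Coaster conjecture}, Graphs Combin. \textbf{19} (2003), 403--411.

\bibitem{Sly} A. Sly, \emph{Computational transition at the uniqueness threshold}, Proc. 51st IEEE Symposium on Foundations of Computer Science, 2010, 287--296.

\bibitem{St} D. Stanton, \emph{Unimodality and Young's lattice}, J. Combin. Theory Ser. A \textbf{54} (1990), 41--53.

\end{thebibliography}

\end{document}
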